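\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\M}{\widehat M}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}

\title[Type I singularities by the maximum principle]
{Type I Singularities of Circle-Bundle K\"ahler--Ricci Flows by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
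Fong and Tran proved that a compact K\"ahler--Ricci flow in the circle-bundle ansatz over a product of K\"ahler--Einstein manifolds forms a Type I singularity, and they determined its blow-up limits. We give a short proof of these results that treats the two-bolt, nut-bolt and two-nut closings together.

The Type I bound follows from three applications of the scalar maximum principle. It needs no blow-up argument, non-collapsing theorem or classification of steady solitons. The main observation is that the derivative of a Ricci potential with respect to the moment map satisfies a linear parabolic equation with an explicit source. The singularity models are then read off from a first-order linear ODE.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Ricci flow $\partial_tg=-2\Ric$ on a compact manifold, with maximal existence time $T<\infty$, is of \emph{Type I} if $|\Rm|\le C/(T-t)$. Its blow-ups at singular points are then shrinking solitons \cite{Naber,EMT}. K\"ahler--Ricci flows need not be of Type I \cite{LTZ}, and it is natural to ask what happens in the ansatz that produces the classical shrinkers of Koiso \cite{Koiso}, Cao \cite{Cao96}, Feldman--Ilmanen--Knopf \cite{FIK} and Dancer--Wang \cite{DW}.

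Let $(N_i,g_i,\omega_i)$, $1\le i\le r$, be compact K\"ahler--Einstein manifolds with $\dim_\C N_i=n_i$ and $\Ric(g_i)=p_ig_i$. Let $P\to\prod N_i$ be a circle bundle with a connection $\theta$ such that $d\theta=\sum q_i\omega_i$, where $q_i\in\mathbb Z$. The K\"ahler \textbf{circle-bundle ansatz} on $(0,\ell)\times P$ is
\begin{equation}\label{ansatz}\tag{*}
g=ds^2+H(s)^2\,\theta^2+\sum_{i=1}^rF_i(s)^2g_i,\qquad \partial_s(F_i^2)=q_iH .
\end{equation}
We assume that it closes up smoothly on a compact manifold $\M$, with strata $Q_0$ and $Q_\ell$ added at the two ends. At a \emph{bolt} only the circle collapses. At a \emph{nut} one factor $N_i=\CP^m$ collapses with it. Write $m_0,m_\ell$ for the values of $m$ at the two ends, with $m=0$ at a bolt. A factor that collapses at neither end is called a \emph{base factor}. Then
\[
\M=\mathbb P\big(\LL^{\oplus(m_0+1)}\oplus\mathcal O^{\oplus(m_\ell+1)}\big),\qquad
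2\pi c_1(\LL)=-\sum_{\text{base}}q_i[\omega_i],
\]
is a projective bundle over the product of the base factors, and $Q_0=\mathbb P(\mathcal O^{\oplus(m_\ell+1)})$; see \cite{ACGT,DW}.

\subsection{Type I singularity}
Our main purpose is a new proof of the following theorem of Fong and Tran. It is Theorem A of \cite{FT2} together with the first assertion of Theorem E there. The two-bolt case is in \cite{FT1}.

\begin{thmA}[Type I]
Let $\M$ be a two-bolt, nut-bolt or two-nut closing, and let $g(t)$, $t\in[0,T)$, be a maximal K\"ahler--Ricci flow of metrics \eqref{ansatz} on $\M$. Then $|\Rm|\le C/(T-t)$ on $\M\times[0,T)$.
\end{thmA}

For one base factor this goes back to Fong \cite{F}, Song \cite{S} and Jian--Song--Tian \cite{JST}. The proof in \cite{FT2} is by contradiction. It forms a Type II limit using Perelman's non-collapsing theorem, splits off a flat factor, and shows that the bisectional curvature of the limit is nonnegative. It then applies Cao's theorem on eternal solutions \cite{Cao97} and the Deng--Zhu rigidity theorem \cite{DZ}. Xiao \cite{X} independently proved the nut-bolt case, using the Ricci vertex estimates of \cite{JST} near the zero section and excluding a cigar limit elsewhere.

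Without symmetry, Jian and Song have proved the Type I bound for collapsing Fano bundles with K\"ahler--Einstein fiber \cite{JS1}. They have also proved a Type I bound on the scalar curvature of every compact finite-time K\"ahler--Ricci flow \cite{JS2}, using Bamler's structure theory. None of these results is used here.

Our argument is a direct estimate. Let $x$ be the moment map of the circle action, let $R$ be the scalar curvature, and let $f$ be the Ricci potential defined in \S\ref{ss:evol}. We apply the maximum principle in turn to
\[
\Delta x,\qquad \partial f/\partial x,\qquad R+2|\nabla f|^2 .
\]
The first is bounded and the second is $O\big((T-t)^{-1}\big)$. These two facts control every curvature component but one, and the third quantity controls the remaining component.

\subsection{Singularity models}
The projective fibers of $\M$ would shrink to points at the time
\begin{equation}\label{TF}
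T_F:=\frac{1}{2(m_0+m_\ell+2)}\int_0^\ell H\,ds\,\Big|_{t=0}.
\end{equation}
Say that a base factor $N_i$ \emph{contracts at} $o\in\M$ if $F_i(o,t)\to0$ as $t\to T$. The proof of Theorem A also shows that either $T=T_F$, or $T<T_F$ and some base factor contracts along $Q_0$ or $Q_\ell$. The next statement contains Theorems B, C1, C2, D and the rest of Theorem E of \cite{FT2}. For one base factor, see \cite{F,GS,JST}.

\begin{thmB}[singularity models]
If $T=T_F$, let $o\in\M$ be arbitrary. If $T<T_F$, let $o\in Q_0\cup Q_\ell$ be a point at which some base factor contracts. Let $Z$ be the product of the base factors contracting at $o$, and restrict $\LL$ to the copy of $Z$ determined by $o$. For any $\tau_j\to0^+$, a subsequence of
\[
\big(\M,\ g_j(t):=\tau_j^{-1}g(T+\tau_jt),\ o\big),\qquad t<0,
\]
converges in the smooth pointed Cheeger--Gromov sense to $(\Sigma,g_\Sigma(t))\times(\C^k,\mathrm{flat})$. Here $k=\dim_\C\M-\dim_\C\Sigma$, and $g_\Sigma(t)$ is the complete gradient shrinking K\"ahler--Ricci soliton of ansatz form given by \eqref{model} and \eqref{profile} below. The cases are as follows.
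\begin{enumerate}
\item \emph{Fiber collapse.} If $T=T_F$ and $Z$ is a point, then $\Sigma=\CP^{m_0+m_\ell+1}$ with the Fubini--Study metric.
\item \emph{Contraction.} If $T<T_F$, then $\Sigma$ is the total space of $\LL^{\oplus(m_0+1)}\to Z$ for $o\in Q_0$, and of $(\LL^{-1})^{\oplus(m_\ell+1)}\to Z$ for $o\in Q_\ell$.
\item \emph{Borderline.} If $T=T_F$ and $Z$ is not a point, then $\Sigma=\mathbb P(\LL^{\oplus(m_0+1)}\oplus\mathcal O^{\oplus(m_\ell+1)})\to Z$.
\end{enumerate}
\end{thmB}

These are the solitons of \cite{Koiso,Cao96,FIK,DW}, and the compact ones are unique up to automorphism by \cite{TZ}. For Theorem B we keep the general plan of \cite{FT2}, which uses Shi's estimates, a radial gauge and the theorem of Enders--M\"uller--Topping. Working in the moment coordinate lets one argument cover all the cases.

\medskip\noindent\textbf{Sources of the method.}
The moment coordinate is a standard tool for Calabi's construction \cite{Calabi,ACGT}. It was applied to flows by Koiso \cite{Koiso}, Guan \cite{Guan} and Takahashi \cite{Tak}, and it also appears in \cite{FT2,X}. The first-order relation between the momentum profile and a Ricci potential can be found in \cite[\S4]{Tak}. Ricci potentials twisted by a fixed form are central to \cite{JST}. Adding $|\nabla f|^2$ to $R$ is Hamilton's device \cite{H88}, also used in Perelman's estimates \cite{ST}. Near the zero section, Xiao \cite{X} also recovers the full curvature from the scalar curvature. To our knowledge, the new step is the use of the two equations in Proposition \ref{p:evol} to obtain global bounds at the Type I scale.

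\medskip\noindent\textbf{Organization.}
Section \ref{s:prelim} rewrites the flow in the moment coordinate. Theorem A is proved in Section \ref{s:typeI} and Theorem B in Section \ref{s:models}. The Appendix verifies the standard curvature formulas.

\section{Preliminaries}\label{s:prelim}

\subsection{The moment coordinate and the closing conditions}
Define $x\in[a,b]$, up to an additive constant, by $dx=H\,ds$. Put $\varphi=H^2$ and $y_i=F_i^2$, and let a prime denote $\partial/\partial x$. Then
\[
g=\frac{dx^2}{\varphi}+\varphi\,\theta^2+\sum_iy_ig_i,\qquad
\omega=dx\wedge\theta+\sum_iy_i\omega_i,\qquad y_i'=q_i .
\]
Set $d_0=m_0+1$ and $d_\ell=m_\ell+1$. We recall the smooth closing conditions \cite{ACGT,DW}.
\begin{itemize}
\item At each end, $H$ is a smooth odd function of the distance to that end, with derivative $1$.
\item A factor collapsing at $Q_0$ is a Fubini--Study $\CP^{m_0}$ with $(p_i,q_i)=(d_0,1)$, so $y_i=x-a$.
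\item A factor collapsing at $Q_\ell$ is a Fubini--Study $\CP^{m_\ell}$ with $(p_i,q_i)=(d_\ell,-1)$, so $y_i=b-x$.
\item For a base factor, $y_i>0$ on $[a,b]$.
\end{itemize}
Near $s=0$, both $\varphi$ and $x-a=s^2/2+\cdots$ are even in $s$, hence smooth in $s^2$ by Whitney's theorem \cite{Wh}. The same holds at the other end, and with smooth dependence on a parameter. So $x$ is smooth on $\M$, and $\varphi$ is smooth on $[a,b]$ with
\begin{equation}\label{closing}
\varphi(a)=\varphi(b)=0,\qquad\varphi'(a)=2,\qquad\varphi'(b)=-2 .
\end{equation}

\subsection{Radial calculus and curvature}
Let $\xi$ generate the circle action. The Hessian of a function $w(x)$ is diagonal. Its eigenvalues on $\partial_s$, on $\xi$ and on the horizontal lift of $TN_i$ are $w_{ss}$, $w_sH_s/H$ and $w_s(F_i)_s/F_i$, that is,
\begin{equation}\label{hess}
\varphi w''+\tfrac12\varphi'w',\qquad \tfrac12\varphi'w',\qquad \frac{q_i\varphi w'}{2y_i}.
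\end{equation}
Define
\[
V=\prod_iy_i^{n_i},\qquad B=\frac{V'}V=\sum_i\frac{n_iq_i}{y_i},\qquad
D=\varphi'+B\varphi=\frac{(V\varphi)'}{V}.
\]
Then $|\nabla w|^2=\varphi(w')^2$ and $\Delta w=\varphi w''+Dw'$. In particular $D=\Delta x$. By \eqref{closing}, $D$ is smooth on $[a,b]$ and
\begin{equation}\label{Dends}
D(a)=2d_0,\qquad D(b)=-2d_\ell .
\end{equation}

We use unitary frames in which the index $0$ refers to the complex line spanned by $\partial_s$ and $\xi$, and each Greek index refers to a horizontal direction along one factor. If $\alpha$ belongs to $N_i$, put $B_\alpha=q_i/y_i$. Let $R^i$ be the curvature of $g_i$ in the corresponding $g_i$-unitary frame, taken to be zero unless all four indices belong to $N_i$.

\begin{proposition}[curvature]\label{p:curv}
Up to the K\"ahler symmetries, the only nonzero curvature components are
\begin{gather*}
R_{0\bar00\bar0}=-\tfrac12\varphi'',\qquad
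R_{0\bar0\alpha\bar\alpha}=-\tfrac12(B_\alpha\varphi)',\\
R_{\alpha\bar\beta\gamma\bar\eta}=\sum_i\frac{R^i_{\alpha\bar\beta\gamma\bar\eta}}{y_i}
-\tfrac12\varphi B_\alpha B_\gamma(\delta_{\alpha\beta}\delta_{\gamma\eta}+\delta_{\alpha\eta}\delta_{\gamma\beta}).
\end{gather*}
The Ricci tensor is diagonal. Its eigenvalue is $-D'/2$ on $\partial_s$ and $\xi$, and $(2p_i-q_iD)/(2y_i)$ along $N_i$.
\end{proposition}

The computation is in the Appendix. On a collapsing factor, $R^i_{\alpha\bar\beta\gamma\bar\eta}=\delta_{\alpha\beta}\delta_{\gamma\eta}+\delta_{\alpha\eta}\delta_{\gamma\beta}$.

\subsection{The Ricci flow in the moment coordinate}
Along a flow of ansatz metrics, $\theta$ and the $g_i$ are fixed, while $ds$, $H$ and the $F_i$ evolve. A dot denotes the time derivative at a fixed point of $\M$, and a subscript $t$ denotes the time derivative at fixed $x$. Put
\[
\square w=\dot w-\Delta w,\qquad \sigma=T_F-t .
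\]

\begin{proposition}[the reduced flow]\label{p:flow}
The additive constant in $x$ can be chosen so that $\dot x=D$ and
\begin{equation}\label{flow}
a=-2d_0\sigma,\qquad b=2d_\ell\sigma,\qquad
y_i=q_ix+2p_i\sigma+\varepsilon_i,\qquad \varphi_t=\varphi D'-D\varphi' .
\end{equation}
The $\varepsilon_i$ are constants, and they vanish for the collapsing factors. Moreover $\square w=w_t-\varphi w''$ for every function $w(x,t)$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:curv}, both $ds$ and $H$ have logarithmic time derivative $D'/2$, and $\dot y_i=q_iD-2p_i$. Hence $\dot\varphi=\varphi D'$ and $d\dot x=D'\,dx=dD$. After adding a function of $t$ to $x$, we have $\dot x=D$. Thus $\dot w=w_t+Dw'$, which gives the formulas for $\varphi_t$ and $\square$. It also gives $(y_i)_t=-2p_i$, and hence the formula for $y_i$.

By \eqref{Dends}, $\dot a=2d_0$ and $\dot b=-2d_\ell$, so $b-a=2(d_0+d_\ell)\sigma$ by \eqref{TF}. A constant translation of $x$ gives the stated $a$ and $b$. Comparing $y_i$ with $x-a$ or $b-x$ shows that $\varepsilon_i=0$ for a collapsing factor.
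\end{proof}

\section{Type I singularity}\label{s:typeI}

From now on, $c,C>0$ and the constants implicit in $O(\cdot)$ depend only on the initial metric.

\subsection{Linear lower bounds}
Consider $\sigma$ together with the end values $y_i(a(t),t)$ and $y_i(b(t),t)$ of the base factors. These are finitely many affine functions of $t$, all positive on $[0,T)$. Let $T_*\in[T,T_F]$ be the first time at which one of them vanishes, and put
\[
\tau=T_*-t .
\]
We will see that $T_*=T$. An affine function that is positive on $[0,T_*)$ is at least $c\tau$ there. Since $y_i$ is also affine in $x$, we obtain
\begin{equation}\label{lower}
\sigma\ge\tau,\qquad y_i\ge c\tau\quad\text{for every base factor.}
\end{equation}

Call $\{x\le0\}$ the \emph{left half} of $\M$. Reversing the signs of $x$, $\theta$ and the $q_i$ exchanges the two ends, so pointwise estimates need only be proved on the left half. There we write $z=x-a$, so that $z\le2d_0\sigma$ and $b-x\ge2d_\ell\sigma$. We have $y_i\ge q_iz$ if $q_i\ge0$, and $y_i\ge|q_i|(b-x)$ if $q_i<0$. Therefore, on the left half,
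\begin{equation}\label{half}
|q_i|z\le Cy_i\ \text{ for all } i,\qquad
y_i\ge c\tau\ \text{ unless $N_i$ collapses at $Q_0$.}
\end{equation}

\subsection{Two evolution equations}\label{ss:evol}
By \eqref{Dends} and \eqref{flow}, the function $D+x/\sigma$ vanishes at both ends, where $\varphi$ has simple zeros. Hence
\begin{equation}\label{mu}
\mu:=\frac{D+x/\sigma}{\varphi}\qquad\text{and}\qquad f:=\int_0^x\mu\,dx
\end{equation}
are smooth functions of $(x,t)$ up to the ends. The function $f$ is a Ricci potential, in the sense that
$\Ric(\omega)+\ddbar f=(\omega-\sum\varepsilon_i\omega_i)/(2\sigma)$, but we will only use its definition. Put
\[
E=\sum_i\frac{n_iq_i\varepsilon_i}{y_i^2}.
\]
Only base factors contribute to $E$. This is why nuts and bolts can be treated alike.

\begin{proposition}\label{p:evol}
For $a<x<b$,
\begin{align}
\square D&=-\varphi'D'+\varphi\sum_i\frac{n_iq_i(2p_i-q_iD)}{y_i^2},\label{eqD}\\
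(\sigma\mu)_t&=\big(\varphi\,(\sigma\mu)'\big)'-E.\label{eqmu}
\end{align}
By continuity, \eqref{eqmu} also holds at the ends.
\end{proposition}

\begin{proof}
Let $A=D/\varphi=(\log V\varphi)'$, so that $\varphi'/\varphi=A-B$. By \eqref{flow}, $\varphi_t=\varphi^2A'$ and $(\log V)_t=-\sum2n_ip_i/y_i$. Hence
\begin{equation}\label{eqA}
A_t-(\varphi A')'=-\Big(\sum_i\frac{2n_ip_i}{y_i}\Big)'=\sum_i\frac{2n_ip_iq_i}{y_i^2}.
\end{equation}
Differentiating $\varphi A'=D'-D(A-B)$ and multiplying by $\varphi$ gives
\[
\varphi(\varphi A')'=\varphi D''-\varphi'D'-\varphi DA'+\varphi DB'.
\]
Substitute this and \eqref{eqA} into $D_t=\varphi DA'+\varphi A_t$. Since $B'=-\sum n_iq_i^2/y_i^2$, the result is \eqref{eqD}.

Next, $(x/\varphi)_t=-xA'$ and $\varphi\,(x/\varphi)'=1-x(A-B)$, so
\[
(x/\varphi)_t-\big(\varphi\,(x/\varphi)'\big)'=A-(xB)'.
\]
Since $\sigma\mu=\sigma A+x/\varphi$ and $\sigma_t=-1$, combining this with \eqref{eqA} gives
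\[
(\sigma\mu)_t-\big(\varphi\,(\sigma\mu)'\big)'
=-\Big(\sum_in_i\frac{q_ix+2p_i\sigma}{y_i}\Big)'
=\Big(\sum_i\frac{n_i\varepsilon_i}{y_i}\Big)'=-E.\qedhere
\]
\end{proof}

\subsection{First-order estimates}

\begin{lemma}\label{l:D}
The functions $D$, $\varphi'$, $\varphi\mu$ and $q_i\varphi/y_i$ are uniformly bounded. On the left half, $\varphi\le Cz$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the largest of $\max|D(\cdot,0)|$ and the numbers $2|p_i|$. By \eqref{Dends}, a spatial maximum of $D$ with $D>\Lambda$ is interior. At such a point $D'=0$ and $q_i(2p_i-q_iD)\le0$ for every $i$, so $\square D\le0$ by \eqref{eqD}. The maximum principle gives $D\le\Lambda$. In the same way, $D\ge-\Lambda$. Since $x/\sigma$ is bounded, so is $\varphi\mu=D+x/\sigma$.

For $a\le v\le x\le0$, \eqref{half} gives $y_i(v)\le y_i(x)+|q_i|(x-a)\le Cy_i(x)$. Thus $V(v)\le CV(x)$, and
\[
\varphi(x)=\frac1{V(x)}\int_a^xV(v)D(v)\,dv\le Cz .
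\]
By \eqref{half} again, each $q_i\varphi/y_i$ is bounded. Hence so is $\varphi'=D-B\varphi$.
\end{proof}

\begin{lemma}\label{l:mu}
We have $|E|\le C\sigma/\tau^2$ and $|\mu|\le C/\tau$.
\end{lemma}

\begin{proof}
Let $\nu=\pm\sigma\mu$. By \eqref{eqmu}, $\square\nu=\varphi'\nu'\mp E$. At a spatial maximum of $\nu$ we have $\varphi'\nu'\le0$. Indeed, $\nu'=0$ at an interior maximum, $\nu'\le0<\varphi'$ at $x=a$, and $\nu'\ge0>\varphi'$ at $x=b$. The maximum principle on $\M$ therefore gives
\begin{equation}\label{intE}
\sigma|\mu|\le C+\int_0^t\max_{\M}|E|\,dt .
\end{equation}

If $T_*<T_F$, then $\sigma\ge c$, and $|E|\le C/\tau^2$ by \eqref{lower}. The right side of \eqref{intE} is at most $C/\tau$, and both claims follow.

If $T_*=T_F$, then $\sigma=\tau$, and both end values of $y_i$ equal $\varepsilon_i$ at time $T_*$. So for each $i$, either $\varepsilon_i=0$, or $\varepsilon_i>0$ and $y_i\ge c$. Hence $|E|\le C$, the right side of \eqref{intE} is bounded, and both claims follow again.
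\end{proof}

\subsection{The curvature estimate}

\begin{lemma}\label{l:Rm}
Every component in Proposition \ref{p:curv} other than $R_{0\bar00\bar0}$ is $O(1/\tau)$. Consequently,
\begin{equation}\label{reduce}
|\Rm|\le C|R|+\frac C\tau,\qquad 2|\Ric|^2\le(D')^2+\frac C{\tau^2}.
\end{equation}
\end{lemma}

\begin{proof}
We work on the left half. By Lemma \ref{l:D}, $\varphi'$ and all the $\varphi B_\gamma$ are bounded. If $\alpha$ belongs to a factor $N_i$ that does not collapse at $Q_0$, then $1/y_i$ and $B_\alpha$ are $O(1/\tau)$ by \eqref{half}. Since $(B_\alpha\varphi)'=B_\alpha(\varphi'-\varphi B_\alpha)$, every component involving such an index is $O(1/\tau)$.

In the components that remain, all Greek indices belong to the factor collapsing at $Q_0$. These components are constant multiples of
\begin{equation}\label{nut}
\frac{\varphi'-\varphi/z}{z}\qquad\text{or}\qquad\frac{2-\varphi/z}{z}.
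\end{equation}
Recall that $\varphi\le Cz$. By \eqref{half}, $D=\varphi'+m_0\varphi/z+O(z/\tau)$. On the other hand, \eqref{mu} and Lemma \ref{l:mu} give $D=2d_0-z/\sigma+\mu\varphi=2d_0+O(z/\tau)$. Thus
\begin{equation}\label{ode}
\varphi'+m_0\varphi/z=2(m_0+1)+O(z/\tau).
\end{equation}
Multiplying by $z^{m_0}$ and integrating from $z=0$ gives $\varphi/z=2+O(z/\tau)$. Then \eqref{ode} gives $\varphi'=2+O(z/\tau)$. So both quantities in \eqref{nut} are $O(1/\tau)$.

It follows that $R=2R_{0\bar00\bar0}+O(1/\tau)$ and that the horizontal Ricci eigenvalues are $O(1/\tau)$. The other two Ricci eigenvalues equal $-D'/2$. This proves \eqref{reduce} away from the strata, and hence everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{l:D} and \ref{l:mu} and equation \eqref{eqmu},
\[
|\varphi\mu|\le C,\qquad (\square f)'=\mu_t-(\varphi\mu')'=\frac{\mu-E}{\sigma}=O(\tau^{-2}).
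\]
Since $\langle\nabla f,\nabla\square f\rangle=\varphi\mu\,(\square f)'$, the Bochner formula along the Ricci flow gives
\[
\square|\nabla f|^2=-2|\nabla^2f|^2+2\langle\nabla f,\nabla\square f\rangle
\le-2|\nabla^2f|^2+\frac{C}{\tau^2}.
\]
By \eqref{hess}, the first two eigenvalues of $\nabla^2f$ add up to $(\varphi\mu)'=D'+1/\sigma$. Hence $(D')^2\le4|\nabla^2f|^2+2/\sigma^2$, and \eqref{reduce} gives
\[
\square R=2|\Ric|^2\le4|\nabla^2f|^2+\frac C{\tau^2}.
\]
Combining the two inequalities, we get
\[
\square\big(R+2|\nabla f|^2\big)\le\frac{C}{\tau^2}.
\]
The maximum principle yields $R\le C/\tau$. As on any compact Ricci flow, $R\ge\min R(\cdot,0)$. So \eqref{reduce} gives $|\Rm|\le C/(T_*-t)$ on $\M\times[0,T)$. The curvature is unbounded at a finite maximal time \cite{H82}, so $T_*=T$.
\end{proof}

\section{Singularity Models}\label{s:models}

\subsection{Maximal existence time and rescaling}
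We have shown that $T=T_*$. So either $T=T_F$, or some base factor contracts along a stratum. We now prove Theorem B. When $T<T_F$ we may assume $o\in Q_0$, since exchanging the ends replaces $\LL$ by $\LL^{-1}$ and swaps $m_0$ with $m_\ell$. In all cases $x(o,t)\to x_*:=a(T)$. Put
\[
e_i=y_i(x_*,T)\ge0,\qquad \I=\{i:e_i=0\},\qquad
U=\begin{cases}[-2d_0,2d_\ell]&\text{if }T=T_F,\\ [-2d_0,\infty)&\text{if }T<T_F.\end{cases}
\]
The set $\I$ indexes the factors of $Z$, any factor collapsing at $Q_0$ and, if $T=T_F$, any factor collapsing at $Q_\ell$.

The metric $g_j(-1)$ has moment coordinate $u=(x-x_*)/\tau_j$ and profile
\[
\varphi_j(u)=\tau_j^{-1}\varphi(x_*+\tau_ju,\,T-\tau_j).
\]
By \eqref{flow}, the range of $u$ equals $U$ if $T=T_F$, and exhausts $U$ as $j\to\infty$ otherwise. At time $T-\tau_j$ we have $y_i=e_i+\tau_j(q_iu+2p_i)$.

\subsection{Convergence of the profiles}

\begin{lemma}\label{l:profiles}
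A subsequence of $\varphi_j$ converges in $C^\infty_{\mathrm{loc}}(U)$, endpoints included, to a function $\Phi$. The limit is positive in the interior of $U$, has bounded derivative, and satisfies the closing conditions \eqref{closing} at each endpoint of $U$.
\end{lemma}

\begin{proof}
Lemma \ref{l:D} and Theorem A give $|\varphi_j'|+|\varphi_j''|\le C$. So there is a fixed $\delta\in(0,1)$ with $\varphi_j'\ge1$ on $[-2d_0,-2d_0+\delta]$. On the rest of the left half $z\ge\delta\tau$, so \eqref{mu}, \eqref{half} and Lemma \ref{l:mu} give
\[
(\log\varphi)'=\mu-B-\frac{x}{\sigma\varphi}\ge\mu-B\ge-\frac C\tau .
\]
Hence $\varphi_j\ge\delta e^{-C(u+2d_0)}$ there. If $T<T_F$, then $x_*<0$ and the rescaled left halves exhaust $U$. If $T=T_F$, the mirror argument covers the right half. So the $\varphi_j$ are uniformly positive on compact subsets of the interior of $U$.

It remains to bound the higher derivatives. Shi's estimates \cite{Shi} and Theorem A give $|\nabla^l\Rm|\le C_l$ for $g_j(-1)$ and every $l$. Along a radial geodesic of this metric, with arclength $s$, the fields $\partial_s$ and $J\partial_s$ are parallel. The sectional curvature $K=-\varphi_j''/2$ of their span therefore has bounded $s$-derivatives of every order. On compact subsets of $U$ the same holds for $H=\sqrt{\varphi_j}$, because $H_s=\varphi_j'/2$ and $H_{ss}=-KH$. Since $\partial_u=H^{-1}\partial_s$, this bounds all $u$-derivatives of $K$ away from the endpoints.

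Near an endpoint, measure $s$ from the stratum and continue the geodesic through it. Then $K$ is even, $H$ is odd, and $H_s\ge\frac12$ on an interval around $s=0$ of fixed size. For an even function $w$ on this interval,
\[
\frac{w_s}{H}(s)=\int_0^1w_{ss}(vs)\,dv\Big/\int_0^1H_s(vs)\,dv .
\]
So $H^{-1}\partial_s$ takes even functions with uniformly bounded derivatives of every order to functions of the same kind. By induction, all $u$-derivatives of $K$ are bounded near the endpoints too. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\subsection{Convergence of the metrics}
Let $M_o=\M$ if $T=T_F$, and $M_o=\M\setminus Q_\ell$ otherwise. No factor of $N''=\prod_{i\notin\I}N_i$ collapses on $M_o$, so $M_o$ is a holomorphic fiber bundle over $N''$. Its fiber through $o$ is the complex manifold listed in Theorem B, and $\dim_\C N''=k$. Let $(\widetilde P,\tilde\theta)$ be the restriction of $(P,\theta)$ to the corresponding copy of $\prod_{i\in\I}N_i$.

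By Lemma \ref{l:profiles}, the ansatz metric
\begin{equation}\label{model}
g_\Sigma=\frac{du^2}{\Phi}+\Phi\,\tilde\theta^2+\sum_{i\in\I}(q_iu+2p_i)\,g_i
\end{equation}
closes smoothly at each endpoint of $U$. Call the resulting K\"ahler manifold $\Sigma$. It is complete because $\Phi$ grows at most linearly. Both $\int du/\Phi$ and $\int dx/\varphi$ range over all of $\mathbb R$, and matching these two coordinates identifies $\Sigma$ biholomorphically with the fiber through $o$.

\begin{lemma}\label{l:metrics}
Along a subsequence, $(\M,g_j(-1),o)$ converges smoothly, as a pointed K\"ahler manifold, to $(\Sigma,g_\Sigma)\times\C^k$.
\end{lemma}

\begin{proof}
Choose a holomorphic coordinate ball $\{|\zeta|<c\}$ in $N''$, centered at the image of $o$, in which $\sum_{i\notin\I}e_ig_i$ is Euclidean at the origin. Trivialize $M_o$ over this ball by lifting its rays horizontally. The trivialization preserves $x$ and the projections to the $N_i$ with $i\in\I$. The form $\theta-\tilde\theta$ vanishes on the rays and on the central fiber, and its differential is $\sum_{i\notin\I}q_i\omega_i$. By the homotopy formula of the Poincar\'e lemma, $\theta=\tilde\theta+\chi$ for a smooth $1$-form $\chi$ on the ball.

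For each $j$, use the coordinate $u$ to identify the central fiber with an open subset of $\Sigma$. These subsets exhaust $\Sigma$. The identification is a diffeomorphism across the left end, because for both metrics $\sqrt{2(u+2d_0)}$ extends to a smooth odd function of arclength with derivative $1$. The right end, if present, is the same. With the dilation $S_j(\zeta)=\tau_j^{1/2}\zeta$ on the ball, $g_j(-1)$ pulls back to
\[
\frac{du^2}{\varphi_j}+\varphi_j(\tilde\theta+S_j^*\chi)^2+\sum_{i\in\I}(q_iu+2p_i)g_i
+\sum_{i\notin\I}\big(e_i+\tau_j(q_iu+2p_i)\big)\,\tau_j^{-1}S_j^*g_i .
\]
Smoothly on compact sets, $S_j^*\chi$ tends to zero and the last sum tends to the Euclidean metric on $\C^k$. Together with Lemma \ref{l:profiles}, this proves convergence away from the ends.

Near an end, let $z$ be the distance from $u$ to that endpoint of $U$. The forms $du$ and $z\tilde\theta$ are smooth across the stratum. All the profiles are $2z+O(z^2)$, so Lemma \ref{l:profiles} shows that $1/\varphi_j-1/\Phi$ and $(\varphi_j-\Phi)/z^2$ tend to zero smoothly. Hence the convergence is smooth there as well.

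The K\"ahler forms converge by the same computation. Finally, the points corresponding to $o$ stay in a compact subset of $\Sigma\times\{0\}$, so they subconverge.
\end{proof}

\subsection{Completion of the proof}
We use the following theorem of Enders--M\"uller--Topping \cite{EMT}, which extends work of Naber \cite{Naber}.

\begin{quote}
\emph{Suppose that a compact Ricci flow is of Type I, and that its curvature is unbounded on every neighborhood of a point $o$ as $t\to T$. Then the rescaled flows $g_j(t)$, pointed at $o$, subconverge smoothly to the self-similar flow of a complete nonflat gradient shrinking soliton. At $t=-1$ this soliton satisfies $\Ric+\nabla^2G=\frac12g$ for some function $G$.}
\end{quote}

\begin{proof}[Proof of Theorem B]
If the curvature were bounded near $o$, the metrics $g(t)$ would be uniformly equivalent there. This is impossible, since $|\xi|^2=\varphi\le C\sigma\to0$ if $T=T_F$, and a base factor contracts at $o$ otherwise. So the quoted theorem applies. By Lemma \ref{l:metrics}, the time $-1$ slice of the limit is $\Sigma\times\C^k$.

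From now on $H$, $V$ and $D$ refer to $g_\Sigma$, so that $V=\prod_{i\in\I}(q_iu+2p_i)^{n_i}$. Let $\bar G(s)$ be the average of $G$ over the circle orbits along one radial geodesic of $\Sigma\times\{0\}$. The diagonal entries of $\nabla^2G$ on $\partial_s$ and $\xi/H$ are $G_{ss}$ and $H^{-2}\xi\xi G+G_sH_s/H$. Averaging these two components of the soliton equation gives
\[
\bar G_{ss}=\frac{H_s}{H}\,\bar G_s=\frac{1+D'}2 .
\]
The first equality says that $\bar G_s=\lambda H$ for a constant $\lambda$. The second then reads $\lambda\Phi'=1+D'$. At $u=-2d_0$ we have $\Phi=0$ and $D=2d_0$, so
\begin{equation}\label{soliton}
D+u=\lambda\Phi .
\end{equation}
By \eqref{hess} and Proposition \ref{p:curv}, this gives $\Ric(g_\Sigma)+\nabla^2(\lambda u)=\frac12g_\Sigma$.

Thus $G$ and $\lambda u+|\zeta|^2/4$ are both soliton potentials on $\Sigma\times\C^k$. Their difference has parallel gradient. They therefore agree up to a constant and a translation of a Euclidean factor, and they generate isometric flows. So the limit flow is the product of the shrinker $g_\Sigma(t)$ with static flat $\C^k$.

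It remains to identify $\Phi$. Equation \eqref{soliton} says that $(V\Phi e^{-\lambda u})'=-uVe^{-\lambda u}$. We claim that
\begin{equation}\label{profile}
\Phi(u)=-\frac{e^{\lambda u}}{V(u)}\int_{-2d_0}^uvV(v)e^{-\lambda v}\,dv,\qquad
\int_UvV(v)e^{-\lambda v}\,dv=0 .
\end{equation}
The first formula follows by integration. If $U$ is compact, the second follows from $\Phi(2d_\ell)=0$. If $U$ is a half-line, positivity of $\Phi$ and of the polynomial $V$ forces $\lambda>0$. Then $V\Phi e^{-\lambda u}\to0$ at infinity, which again gives the second formula. The last integral in \eqref{profile} is strictly decreasing in $\lambda$. So $\lambda$ and $\Phi$ are uniquely determined, and they do not depend on the sequence $\tau_j$.

In case (1), $V=(u+2d_0)^{m_0}(2d_\ell-u)^{m_\ell}$, and the solution is
\[
\lambda=0,\qquad \Phi=\frac{(u+2d_0)(2d_\ell-u)}{d_0+d_\ell}.
\]
By Proposition \ref{p:curv}, this metric has constant holomorphic sectional curvature $1/(d_0+d_\ell)$. It is therefore the Fubini--Study metric.
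\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:curv}]
Define $\rho$ by $d\rho=2\,dx/\varphi$. Then $\theta=\frac{\sqrt{-1}}2(\bar\partial-\partial)\rho$, so $\ddbar\rho=\sum q_i\omega_i$. On each $N_i$ choose normal coordinates $\zeta^\alpha$ and a local potential for $\omega_i$ of the form
\[
\kappa_i=\sum|\zeta^\alpha|^2-\tfrac14\sum R^i_{\alpha\bar\beta\gamma\bar\eta}\,\zeta^\alpha\bar\zeta^\beta\zeta^\gamma\bar\zeta^\eta+O(|\zeta|^5).
\]
The function $\rho-\sum q_i\kappa_i$ is pluriharmonic, so it equals $\zeta^0+\bar\zeta^0$ for a further holomorphic coordinate $\zeta^0$. Choose $W(\rho)$ with $W_\rho=x$, and let $c_i$ be the constant $y_i-q_ix$. Then $\omega=\ddbar\Psi$, where
\[
\Psi=W\Big(\zeta^0+\bar\zeta^0+\sum_iq_i\kappa_i\Big)+\sum_ic_i\kappa_i .
\]
Write $W_n$ for the $n$-th derivative of $W$. Since $\partial_\rho=\frac12\varphi\,\partial_x$,
\[
W_2=\tfrac12\varphi,\qquad W_3=\tfrac14\varphi\varphi',\qquad W_4=\tfrac18\varphi(\varphi\varphi')' .
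\]
Put $q_\alpha=q_i$ and $y_\alpha=y_i$ when $\alpha$ belongs to $N_i$. Where all $\zeta^\alpha$ vanish, the metric is diagonal, with $\Psi_{0\bar0}=W_2$ and $\Psi_{\alpha\bar\alpha}=y_\alpha$. Up to symmetry, the nonzero derivatives of types $(2,1)$ and $(2,2)$ there are
\begin{gather*}
\Psi_{00\bar0}=W_3,\qquad\Psi_{0\alpha\bar\alpha}=q_\alpha W_2,\qquad
\Psi_{0\bar00\bar0}=W_4,\qquad\Psi_{0\bar0\alpha\bar\alpha}=q_\alpha W_3,\\
\Psi_{\alpha\bar\beta\gamma\bar\eta}=-\sum_iy_iR^i_{\alpha\bar\beta\gamma\bar\eta}
+W_2\,q_\alpha q_\gamma(\delta_{\alpha\beta}\delta_{\gamma\eta}+\delta_{\alpha\eta}\delta_{\gamma\beta}).
\end{gather*}
Insert these in
\[
R_{j\bar kl\bar m}=-\Psi_{j\bar kl\bar m}+\sum_n\frac{\Psi_{jl\bar n}\,\overline{\Psi_{km\bar n}}}{\Psi_{n\bar n}}
\]
and normalize the frame. This gives the stated components. Taking traces, and using $\sum_\alpha B_\alpha=B$ and $B_\alpha'=-B_\alpha^2$, we find that the off-diagonal Ricci components vanish and that
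\begin{align*}
R_{0\bar0}&=-\tfrac12\varphi''-\tfrac12(B\varphi)'=-\tfrac12D',\\
R_{\alpha\bar\alpha}&=-\tfrac12(B_\alpha\varphi)'+\frac{p_i}{y_i}-\tfrac12\varphi B_\alpha(B+B_\alpha)=\frac{2p_i-q_iD}{2y_i}.\qedhere
\end{align*}
\end{proof}

\end{document}
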